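# A short proof of well-posedness and of the limit theorems for kinetic equations with perturbed collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buraczewski, Dyszewski and Marynych proved existence, uniqueness, a branching representation and long-time limits for the kinetic equation driven by an inhomogeneous smoothing transform. We give a short, self-contained proof of all their main theorems. Their non-explosion hypothesis is an Osgood condition for the collision operator, so one differential inequality gives both uniqueness and non-explosion. The limit theorems follow by telescoping products of characteristic functions along the tree.

## 1. Results and background

### The model

Let $(N,C,A_1,A_2,\dots)$ be a random vector with $N\in\{0,1,2,\dots\}$, $C\in\mathbb R$ and $A_1,\dots,A_N>0$. Its coordinates may be dependent. Put $A_k=0$ for $k>N$. Let $\phi_0$ be the characteristic function of a real random variable $R$, and consider

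$$\partial_t\phi_t=Q\phi_t-\phi_t,\qquad Qf(\xi)=\mathbb E\Big[e^{i\xi C}\prod_{k=1}^Nf(A_k\xi)\Big].\tag{1}$$

As in [1], we assume throughout that

$$\mathbb EN\in(1,\infty],\qquad \int_{1-\varepsilon}^1\frac{ds}{s-\mathbb Es^N}=\infty\quad\text{for all small }\varepsilon>0.\tag{2}$$

Let $\tau$ be a unit exponential variable, with $\tau$, $R$ and $(N,C,A_1,\dots)$ independent. To each finite word $x$ of positive integers attach a *mark* $(\tau(x),R(x),N(x),C(x),A_1(x),\dots)$. The marks are independent copies of $(\tau,R,N,C,A_1,\dots)$. Define weights, birth times and death times by

$$L_\varnothing=1,\quad L_{xk}=L_xA_k(x),\qquad B_\varnothing=0,\quad B_{xk}=D_x=B_x+\tau(x).$$

The particles born by time $t$ form the set $\mathcal T_t=\{x:L_x>0,\ B_x\le t\}$. Those alive at time $t$ form $\mathcal N_t=\{x\in\mathcal T_t:D_x>t\}$. When $\mathcal T_t$ is finite, put

$$X_t=\sum_{x\in\mathcal N_t}L_xR(x),\qquad C_t=\sum_{D_x\le t}L_xC(x),\qquad W_t=X_t+C_t.$$

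These are the processes of [1], where $L_x$ is written $e^{V(x)}$.

**Theorem 1** ([1, Theorem 2.1]). *Each $\mathcal T_t$ is a.s. finite. Among families of characteristic functions that are $C^1$ in $t$ for each $\xi$, equation (1) has exactly one solution with initial value $\phi_0$, namely $\phi_t(\xi)=\mathbb Ee^{i\xi W_t}$.*

### The limit theorems

For $p>0$ let $\Phi(p)=\mathbb E\sum_kA_k^p-1$. This function is convex. For $p\in\mathcal D=\{\Phi<\infty\}$ put

$$\mu(p)=\frac{\Phi(p)}p,\qquad Z_t(p)=\sum_{x\in\mathcal N_t}L_x^p,\qquad M_p=\lim_{t\to\infty}e^{-t\Phi(p)}Z_t(p).$$

The limit exists a.s. (Section 3). The hypotheses of [1] on the collisions are as follows.

- **(A), (B), (C):** $\mathbb EC\ne0$, $\mathbb E|C|^p<\infty$ for some $p>1$, $1\in\operatorname{int}\mathcal D$, $\mu'(1)<0$, and respectively $\Phi(1)>0$, $\Phi(1)=0$, $\Phi(1)<0$. In these cases set $q=1$.
- **(D):** $\mathbb EC=0$, and $\mathbb E|C|^q<\infty$ and $\Phi(q)<0$ for some $q\in(1,2]$. (We do not need the further assumption $\mu'(1)<0$ made in [1].)
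- **(E):** $\mathbb EC=0$, $0<\mathbb EC^2<\infty$, $2\in\operatorname{int}\mathcal D$, $\Phi(2)>0$ and $\mu'(2)<0$. In this case set $q=2$.

Hypothesis $(H_\gamma)$ on $R$ says that one row of the following table holds. Here $c^\pm=\lim_{y\to\infty}y^\gamma\mathbb P(\pm R>y)$, assumed to exist and be finite where it appears, and $\kappa_\gamma=\pi/(2\Gamma(\gamma)\sin\frac{\pi\gamma}2)$.

| Case | Assumption | Constant $a$ |
|---|---|---|
| $\gamma=1$, (a) | $R$ is integrable | $-i\mathbb ER$ |
| $\gamma=1$, (b) | $c^+=c^->0$ and $\mathbb E[R;-y\le R\le y]\to m_0\in\mathbb R$ | $\pi c^+-im_0$ |
| $\gamma=2$ | $\mathbb ER=0$, $\mathbb ER^2<\infty$ | $\mathbb ER^2/2$ |
| $\gamma\in(0,1)\cup(1,2)$ | $c^++c^->0$, and $\mathbb ER=0$ if $\gamma>1$ | $\kappa_\gamma\big(c^++c^--i(c^+-c^-)\tan\frac{\pi\gamma}2\big)$ |

The stable characteristic function $\hat g_\gamma(\xi)$ of [1] equals $e^{-a\xi^\gamma}$ for $\xi\ge0$. We state limits of characteristic functions for $\xi>0$; negative $\xi$ follows by conjugation.

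**Theorem 2** ([1, Theorems 2.3, 2.4, 2.6, 2.8, 2.9]). *The following hold as $t\to\infty$.*

**(i) The perturbation alone.** *In probability,*

- *under (A), $e^{-\mu(1)t}C_t\to M_1\mathbb EC/\Phi(1)$;*
- *under (B), $C_t/t\to M_1\mathbb EC$;*
- *under (C) or (D), $C_t\to C_\infty=\sum_xL_xC(x)$.*

*The variable $C_\infty$ is a.s. finite and has the law of $C+\sum_{k\le N}A_kC_\infty^{(k)}$, where the $C_\infty^{(k)}$ are independent copies of it, independent of $(N,C,A_1,\dots)$. Under (E), $e^{-\mu(2)t}C_t$ converges in law to $(M_2\mathbb EC^2/\Phi(2))^{1/2}G$, with $G$ standard normal and independent of $M_2$.*

**(ii) Both terms contribute.** *Assume $(H_\gamma)$.*

- *Under (A) with $\gamma=1$: $\ \phi_t(e^{-\mu(1)t}\xi)\to\mathbb E\exp\big(-a\xi M_1+i\xi M_1\mathbb EC/\Phi(1)\big)$.*
- *Under (C) or (D) with $\gamma<q$ and $\Phi(\gamma)=0$: $\ \phi_t(\xi)\to\mathbb E\exp(-a\xi^\gamma M_\gamma+i\xi C_\infty)$.*
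- *Under (E) with $\gamma=2$: $\ \phi_t(e^{-\mu(2)t}\xi)\to\mathbb E\exp\big(-\tfrac12\xi^2M_2(\mathbb ER^2+\mathbb EC^2/\Phi(2))\big)$.*

**(iii) The initial value dominates.** *Assume one of (A)–(E), and $(H_\gamma)$ with $\gamma\in\mathcal D$, $\gamma<q$. In cases (C) and (D) assume also $\Phi(\gamma)>0$. Then $\phi_t(e^{-\mu(\gamma)t}\xi)\to\mathbb E\exp(-a\xi^\gamma M_\gamma)$.*

**(iv) The perturbation dominates.** *The limits in probability in (i) hold with $W_t$ in place of $C_t$ in these cases:*

- *(A) or (B) holds, $\mathbb ER=0$, and $\mathbb E|R|^{1+\delta}<\infty$ for some $\delta>0$;*
- *(B) and $(H_1)$(b) hold;*
- *(C) or (D) holds, and for some $\gamma<q$ we have $\Phi(\gamma)<0$, $\mathbb E|R|^\gamma<\infty$, and $\mathbb ER=0$ if $\gamma>1$.*

### Earlier proofs

For bounded $N$ the operator $Q$ is Lipschitz, and Picard's theorem gives uniqueness [3, 6]. This argument fails when $\mathbb EN=\infty$. The shortest proof I know under (2) is that of Buraczewski, Kolesko and Meiners [2], for $C=0$. It quotes the non-explosion theorem for Markov branching processes, obtains existence by conditioning on the first split, and obtains uniqueness by expanding an arbitrary solution over $n$ generations of the tree. The proof in [1] adapts this uniqueness argument and gets existence from a small-time expansion as in [3].

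Long-time limits for $C=0$ are due to Bobylev, Cercignani and Gamba [6] and to Bassetti and Ladelli [4]. Convergence to equilibrium for $N=2$ and $C\ne0$ is due to Bassetti, Ladelli and Toscani [5].

The only proof of Theorem 2 that I know is in [1]. It uses two many-to-one lemmas with a change of measure, the Marcinkiewicz–Zygmund inequality, Biggins' theorem in the form of [7], a limit theorem for weighted sums from [3], and the limit theorem of [4]. It works along time lattices and then returns to continuous time, in one case through the Croft–Kingman lemma.

### What is new

The theorems belong to [1]. The contribution here is the proof.

1. One application of Osgood's argument [9] replaces both the non-explosion theorem and the expansion over generations.
2. The proof of Theorem 2 uses none of the tools listed above, and no time lattice. Its only input from martingale theory is that a nonnegative martingale converges.
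3. One statement, Proposition 4, proves cases (A) and (E) of (ii), the Gaussian limit in (i), and all five cases of (iii). It also gives stable limits driven by a heavy-tailed $C$, which [1] does not treat.

Several ingredients are borrowed. The first-split argument, the computation of $\mathbb EZ_t(p)$ and the enumeration of the tree with ancestors first appear in [2]. The link between explosion and a scalar differential equation is classical [8]. Lemma 3 is a pathwise form of the comparison inequality of [6]. Telescoping is the device of Lindeberg and Lévy. Separating a final time interval of fixed length, as in Proposition 4, is done in [1] for case (E).

Throughout, $K$ denotes a finite constant that may change from line to line. We use repeatedly

$$\Big|\prod_kz_k-\prod_kw_k\Big|\le\sum_k|z_k-w_k|\qquad(|z_k|,|w_k|\le1).\tag{3}$$

## 2. Proof of Theorem 1

Consider jointly measurable functions $u$ with $|u|\le1$ that satisfy

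$$u_t(\xi)=e^{-t}\phi_0(\xi)+\int_0^te^{-(t-s)}Qu_s(\xi)\,ds.\tag{4}$$

Every solution of (1) in the stated class is such a function. Conversely, a solution of (4) is continuous in $t$. So is $Qu_t(\xi)$, by dominated convergence. Hence $u$ is $C^1$ in $t$ and solves (1).

**The modulus of continuity of $Q$.** By (3), if $|f|,|g|\le1$ and $|f-g|\le r$, then

$$|Qf-Qg|\le\omega(r):=\mathbb E\min(2,Nr).$$

The function $\omega$ is continuous, nondecreasing and positive on $(0,\infty)$. For $0<r<1$ put $h(r)=1-\mathbb E(1-r)^N$. Since $\min(2,y)\le3(1-e^{-y})$ for $y\ge0$, we have $\omega\le3h$. Since $h(r)/r\to\mathbb EN>1$ as $r\downarrow0$, we have $h(r)\le K(h(r)-r)$ near $0$. The substitution $s=1-r$ in (2) therefore gives

$$\int_0^\delta\frac{dr}{\omega(r)}=\infty\qquad\text{for every }\delta>0.\tag{5}$$

**Uniqueness.** Let $\Xi$ be $\mathbb R$ or $\{0\}$. In either case (4) is a closed equation on $[0,\infty)\times\Xi$. For two solutions $u,v$ put

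$$d(t)=\sup\{|u_s(\xi)-v_s(\xi)|:s\le t,\ \xi\in\Xi\},\qquad y(t)=\varepsilon+\int_0^t\omega(d(s))\,ds,$$

where $\varepsilon>0$. By (4), $d\le y$, so $y'\le\omega(y)$ a.e. Thus $\int_\varepsilon^{y(t)}dr/\omega(r)\le t$. If $d(t)>0$, letting $\varepsilon\downarrow0$ contradicts (5). Hence $u=v$.

**Existence and non-explosion.** Define

$$u_t(\xi)=\mathbb E\big[e^{i\xi W_t};\ \mathcal T_t\text{ is finite}\big],$$

and condition on the root's mark $(\tau,R,N,C,A_1,\dots)$. If $\tau>t$, then $\mathcal T_t=\{\varnothing\}$ and $W_t=R$. If $\tau\le t$, then $\mathcal T_t$ is finite exactly when the $N$ subtrees of the root are finite at age $t-\tau$, and in that case

$$W_t=C+\sum_{k=1}^NA_kW^{(k)}_{t-\tau}.\tag{6}$$

The subtrees are independent copies of the whole tree, so $u$ satisfies (4).

On $\Xi=\{0\}$ the constant $1$ also satisfies (4). By uniqueness, $\mathbb P(\mathcal T_t\text{ is finite})=u_t(0)=1$. Thus $u_t$ is the characteristic function of $W_t$, and it is the unique solution. ∎

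Apply Theorem 1 with initial value $\phi_s$ and integrate out the variables $R(x)$. This gives

$$\phi_{t+s}(\xi)=\mathbb E\Big[e^{i\xi C_t}\prod_{x\in\mathcal N_t}\phi_s(\xi L_x)\Big]\qquad(s,t\ge0).\tag{7}$$

## 3. Three elementary tools

### Means

Let $p\in\mathcal D$ and $I_p(t)=\int_0^te^{u\Phi(p)}du$. Summing over words of length $n$ gives $\mathbb E\sum_{|x|=n}L_x^p=(1+\Phi(p))^n$. The lifetimes are independent of the weights. For $|x|=n$, both $\mathbb P(B_x\le t<D_x)$ and the density of $D_x$ at $t$ equal $e^{-t}t^n/n!$. Summing over $n$ yields

$$\mathbb EZ_t(p)=e^{t\Phi(p)},\qquad \mathbb E\sum_{D_x\le t}L_x^p=I_p(t).\tag{8}$$

Lifetimes are memoryless, so given the history up to time $s$, the living particles start independent copies of the process. By (8), $e^{-t\Phi(p)}Z_t(p)$ is therefore a nonnegative right-continuous martingale. It converges a.s. to a finite limit $M_p$. Whether $M_p$ vanishes plays no role in Theorem 2 or in its proof.

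### Products over living particles

Say that a characteristic function $f$ has *type $(\gamma,a)$* if $(1-f(\xi))/\xi^\gamma\to a$ as $\xi\downarrow0$. The value $a=0$ is allowed. Then $\operatorname{Re}a\ge0$, and $|1-f(\xi)|\le K\xi^\gamma$ for all $\xi\ge0$.

Call $\gamma\in\mathcal D$ *regular* if $\mu(p)<\mu(\gamma)$ for some $p>\gamma$ in $\mathcal D$.

**Lemma 3.** *If $\gamma$ is regular and $f$ has type $(\gamma,a)$, then for $\xi>0$,*

$$\prod_{x\in\mathcal N_t}f\big(\xi e^{-\mu(\gamma)t}L_x\big)\longrightarrow\exp(-a\xi^\gamma M_\gamma)\quad\text{in }L^1.$$

*Proof.* With $g(\xi)=e^{-a\xi^\gamma}$ in place of $f$, the product is $\exp(-a\xi^\gamma e^{-t\Phi(\gamma)}Z_t(\gamma))$. This converges a.s. and boundedly to the stated limit.

Take $p$ as in the definition of regularity. The difference $f-g$ is bounded and is $o(\xi^\gamma)$ at $0$. So for each $\varepsilon>0$ we have $|f(\xi)-g(\xi)|\le\varepsilon\xi^\gamma+K_\varepsilon\xi^p$ on $[0,\infty)$. By (3) and (8), the $L^1$ distance between the two products is at most

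$$\varepsilon\xi^\gamma+K_\varepsilon\xi^pe^{pt(\mu(p)-\mu(\gamma))}.$$

Let $t\to\infty$ and then $\varepsilon\downarrow0$. ∎

### Telescoping

Enumerate the words so that ancestors come first, for example by increasing sum of letters. Let each $\Delta_x$ be a real function of the marks of $x$ and its ancestors. Suppose that $S=\sum_x\Delta_x$ converges in probability, and let $S_x$ be the sum of the terms before $x$. Telescoping the partial sums and using bounded convergence gives

$$1-\mathbb Ee^{i\xi S}=\sum_x\mathbb E\big[e^{i\xi S_x}(1-e^{i\xi\Delta_x})\big].\tag{9}$$

The variables $S_x$, $L_x$ and $B_x$ depend only on earlier marks. We can therefore integrate out the mark of $x$ in the term indexed by $x$. This is why dependence between $C$ and the weights causes no difficulty.

Write $\chi(\xi)=\mathbb Ee^{i\xi C}$, and suppose $|1-\chi(\xi)|\le K\xi^p$ for $\xi\ge0$. Let $J$ be a deterministic set of words, or $\{x:D_x\le t\}$, or $\{x:D_x>t\}$. Integrating out $C(x)$ in (9) gives

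$$\Big|1-\mathbb E\exp\Big(i\xi\sum_{x\in J}L_xC(x)\Big)\Big|\le K\xi^p\,\mathbb E\sum_{x\in J}L_x^p,\tag{10}$$

provided the series on the left converges in probability. We combine such bounds with the fact that $Y_n\to0$ in probability if $\mathbb Ee^{i\xi Y_n}\to1$ for every $\xi>0$.

## 4. Three limit results

**Proposition 4.** *Let $\gamma$ be regular with $\Phi(\gamma)>0$. If $\phi_0$ has type $(\gamma,a)$ and $\chi$ has type $(\gamma,b)$, then for $\xi>0$,*

$$\phi_t(e^{-\mu(\gamma)t}\xi)\longrightarrow\mathbb E\exp\Big(-\Big(a+\frac b{\Phi(\gamma)}\Big)\xi^\gamma M_\gamma\Big).$$

*Proof.* Write $\Phi=\Phi(\gamma)$, $\mu=\mu(\gamma)$ and $f_s(\xi)=\phi_s(e^{-\mu s}\xi)$. Fix $s$. Apply (9) to $S=W_s$ and integrate out $R(x)$ and $C(x)$:

$$1-\phi_s(\xi)=\sum_x\mathbb E\Big[e^{i\xi S_x}\Big((1-\phi_0(\xi L_x))\mathbf 1_{\{x\in\mathcal N_s\}}+(1-\chi(\xi L_x))\mathbf 1_{\{D_x\le s\}}\Big)\Big].$$

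Divide by $\xi^\gamma$ and let $\xi\downarrow0$. The integrands are dominated by $KL_x^\gamma\mathbf 1_{\{B_x\le s\}}$, whose sum is integrable by (8). So the limit is $ae^{s\Phi}+bI_\gamma(s)$. In other words, $f_s$ has type $(\gamma,a_s)$ with

$$a_s=a+b\,\frac{1-e^{-s\Phi}}{\Phi}.$$

Now fix $\xi>0$ and put $Y=\xi e^{-\mu(t+s)}C_t$. By (7),

$$f_{t+s}(\xi)=\mathbb E\Big[e^{iY}\prod_{x\in\mathcal N_t}f_s(\xi e^{-\mu t}L_x)\Big].$$

By (10) and (8), with constants independent of $s$ and $t$,

$$\mathbb E|1-e^{iY}|^2=2\operatorname{Re}(1-\mathbb Ee^{iY})\le K\xi^\gamma e^{-(t+s)\Phi}I_\gamma(t)\le K\xi^\gamma e^{-s\Phi}.$$

Drop the factor $e^{iY}$ and apply Lemma 3 to $f_s$. We obtain

$$\limsup_{t\to\infty}\big|f_t(\xi)-\mathbb E\exp(-a_s\xi^\gamma M_\gamma)\big|\le\big(K\xi^\gamma e^{-s\Phi}\big)^{1/2}.$$

Let $s\to\infty$, using $\operatorname{Re}a_s\ge0$ and bounded convergence. ∎

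**Proposition 5.** *Suppose $\Phi(1)\ge0$, and that $\mathbb E|C|^p<\infty$ and $\mu(p)<\mu(1)$ for some $p\in(1,2]$. Then $C_t/I_1(t)\to M_1\mathbb EC$ in probability.*

*Proof.* Put $c=\mathbb EC$. A particle $x$ born by time $t$ has lived for a time $\min(\tau(x),t-B_x)$. Hence

$$Y_t:=C_t-c\int_0^tZ_u(1)\,du=\sum_{B_x\le t}L_x\eta_x,$$

where

$$\eta_x=C(x)\mathbf 1_{\{\tau(x)\le t-B_x\}}-c\min(\tau(x),t-B_x).$$

For $r\ge0$ we have $\mathbb P(\tau\le r)=\mathbb E\min(\tau,r)$. So on $\{B_x\le t\}$ the variable $\eta_x$ has mean zero given the earlier marks, and $|\eta_x|\le|C(x)|+|c|\tau(x)$. Using $|e^{iy}-1-iy|\le2|y|^p$ in (9), and then (8), we get

$$|1-\mathbb Ee^{i\xi Y_t}|\le K\xi^p\big(e^{t\Phi(p)}+I_p(t)\big).$$

The expression in parentheses is $o(I_1(t)^p)$. Indeed, if $\Phi(1)=0$, it is bounded while $I_1(t)=t$. If $\Phi(1)>0$, it is at most $(1+t)e^{t\max(\Phi(p),0)}$, and $\max(\Phi(p),0)<p\Phi(1)$. Thus $Y_t/I_1(t)\to0$ in probability.

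Finally, $e^{-u\Phi(1)}Z_u(1)\to M_1$ a.s. and $I_1(t)\to\infty$. So the weighted average $I_1(t)^{-1}\int_0^tZ_u(1)\,du$ tends to $M_1$ a.s. ∎

**Proposition 6.** *Suppose $\Phi(q)<0$ and $|1-\chi(\xi)|\le K\xi^q$ for $\xi\ge0$. Then $C_\infty=\sum_xL_xC(x)$ converges in probability, $C_t\to C_\infty$ in probability, and $C_\infty$ satisfies the fixed-point equation in Theorem 2(i).*

*Proof.* By (8), $\mathbb E\sum_xL_x^q=1/|\Phi(q)|<\infty$. Applied to finite blocks of the series, (10) shows that its partial sums are Cauchy in probability. Applied to $J=\{x:D_x>t\}$, it gives

$$|1-\mathbb Ee^{i\xi(C_\infty-C_t)}|\le K\xi^q\int_t^\infty e^{u\Phi(q)}du\longrightarrow0.$$

For the fixed-point equation, take $R=0$ in (6), condition on the root's mark and let $t\to\infty$. ∎

In particular, every enumeration with ancestors first gives the same $C_\infty$. Under (C) the series converges absolutely a.s., since $\mathbb E\sum_xL_x|C(x)|=\mathbb E|C|/|\Phi(1)|$.

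## 5. Proof of Theorem 2

It remains to check hypotheses. We use three classical facts about a real random variable $Y$ with characteristic function $f$. They are proved in the appendix.

- **(F1)** If $0<p\le2$, $\mathbb E|Y|^p<\infty$, and $\mathbb EY=0$ in case $p>1$, then $|1-f(\xi)|\le K\xi^p$ for $\xi\ge0$.
- **(F2)** If $Y$ is integrable, $f$ has type $(1,-i\mathbb EY)$. If $Y$ is centred and square integrable, $f$ has type $(2,\mathbb EY^2/2)$.
- **(F3)** Under $(H_\gamma)$, $\phi_0$ has type $(\gamma,a)$, with $a$ as in the table.

By (F1), $|1-\chi(\xi)|\le K\xi^q$ in each of the cases (A)–(E). In cases (A), (B) and (E), $\mu(p)<\mu(q)$ for all $p$ slightly larger than $q$, so $q$ is regular.

**(i)** Cases (A) and (B) are Proposition 5, since $I_1(t)\sim e^{t\Phi(1)}/\Phi(1)$ and $I_1(t)=t$ respectively. Cases (C) and (D) are Proposition 6. Case (E) is Proposition 4 with $R=0$, $\gamma=2$ and $b=\mathbb EC^2/2$.

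**(ii)** Cases (A) and (E) are Proposition 4, with $b=-i\mathbb EC$ and $b=\mathbb EC^2/2$ respectively. In cases (C) and (D), $\gamma$ is regular because $\mu(q)<0=\mu(\gamma)$. Take $s=0$ in (7). The two factors are bounded, and they converge in probability by Proposition 6 and Lemma 3.

**(iii)** Since $\gamma<q$, the function $\chi$ has type $(\gamma,0)$. So Proposition 4 applies once we know that $\mu(\gamma)>\max(\mu(q),0)$. In cases (C) and (D) this follows from $\Phi(\gamma)>0>\Phi(q)$. In the other cases $\mu'(q)<0$ means $\Phi'(q)<\mu(q)$, and convexity gives

$$\Phi(\gamma)\ge\Phi(q)-(q-\gamma)\Phi'(q)>\gamma\mu(q)\ge0.$$

**(iv)** By (i), it suffices to show that the normalised $X_t$ tends to $0$ in probability. We have $\mathbb Ee^{i\xi X_t}=\mathbb E\prod_{x\in\mathcal N_t}\phi_0(\xi L_x)$. In case (A), apply Lemma 3 with $\gamma=1$ and $a=0$. In the other cases $|1-\phi_0(\xi)|\le K\xi^\gamma$, where we take $\gamma=1$ in case (B). By (3) and (8),

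$$|1-\mathbb Ee^{i\xi X_t}|\le K\xi^\gamma e^{t\Phi(\gamma)}.$$

This tends to $0$ in cases (C) and (D). In case (B) it tends to $0$ after $\xi$ is replaced by $\xi/t$. ∎

## Appendix: the classical expansions

Fact (F1) follows from $|e^{iy}-1|\le2|y|^p$ for $p\le1$ and $|e^{iy}-1-iy|\le2|y|^p$ for $1\le p\le2$. Fact (F2) is Taylor's formula, and it covers two rows of the table.

The other two rows of (F3) are the usual expansion in the domain of normal attraction of a stable law (see [10, Chapter XVII]). Put $T_\pm(y)=\mathbb P(R>y)\pm\mathbb P(R<-y)$. Integration by parts gives the improper integrals

$$1-\operatorname{Re}\phi_0(\xi)=\int_0^\infty T_+(y/\xi)\sin y\,dy,\qquad \operatorname{Im}\phi_0(\xi)=\int_0^\infty T_-(y/\xi)\cos y\,dy.$$

When $\gamma\ge1$ we modify the second integral.

- If $\gamma>1$, subtract $\int_0^\infty T_-(y/\xi)\,dy=\xi\,\mathbb ER=0$. This replaces $\cos y$ by $\cos y-1$.
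- If $\gamma=1$, split off $\int_0^1T_-(y/\xi)\,dy=\xi\,\mathbb E[R;|R|\le1/\xi]+T_-(1/\xi)=m_0\xi+o(\xi)$. This replaces $\cos y$ by $\cos y-\mathbf 1_{\{y\le1\}}$.

The functions $y\mapsto\xi^{-\gamma}\mathbb P(\pm R>y/\xi)$ are nonincreasing, are bounded by $Ky^{-\gamma}$, and converge to $c^\pm y^{-\gamma}$ as $\xi\downarrow0$. So we may divide by $\xi^\gamma$ and pass to the limit under the integrals. Indeed, dominated convergence applies on each interval $(0,z]$. On $[z,\infty)$ the oscillating parts are uniformly $O(z^{-\gamma})$ by the second mean value theorem, and the non-oscillating part present for $\gamma>1$ is $O(z^{1-\gamma})$.

The constants in the table now follow from

$$\int_0^\infty\frac{\sin y}{y^\gamma}\,dy=\kappa_\gamma,\qquad\int_0^\infty\frac{\cos y-\mathbf 1_{\{\gamma>1\}}}{y^\gamma}\,dy=\kappa_\gamma\tan\frac{\pi\gamma}2\quad(\gamma\ne1).$$

For $\gamma=1$ the modified second integral contributes $0$, because $c^+=c^-$.

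## References

1. D. Buraczewski, P. Dyszewski, A. Marynych, *Solutions of kinetic-type equations with perturbed collisions*, arXiv:2208.09498.
2. D. Buraczewski, K. Kolesko, M. Meiners, *Self-similar solutions to kinetic-type evolution equations: beyond the boundary case*, arXiv:1909.00459.
3. K. Bogus, D. Buraczewski, A. Marynych, *Self-similar solutions of kinetic-type equations: the boundary case*, Stochastic Process. Appl. 130 (2020), 677–693.
4. F. Bassetti, L. Ladelli, *Self-similar solutions in one-dimensional kinetic models: a probabilistic view*, Ann. Appl. Probab. 22 (2012), 1928–1961.
5. F. Bassetti, L. Ladelli, G. Toscani, *Kinetic models with randomly perturbed binary collisions*, arXiv:1011.0838.
6. A. V. Bobylev, C. Cercignani, I. M. Gamba, *On the self-similar asymptotics for generalized non-linear kinetic Maxwell models*, arXiv:math-ph/0608035.
7. J. Bertoin, B. Mallein, *Biggins' martingale convergence for branching Lévy processes*, Electron. Commun. Probab. 23 (2018), no. 83.
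8. T. E. Harris, *The Theory of Branching Processes*, Springer, 1963, Chapter V.
9. W. F. Osgood, *Beweis der Existenz einer Lösung der Differentialgleichung dy/dx = f(x,y) ohne Hinzunahme der Cauchy-Lipschitz'schen Bedingung*, Monatsh. Math. Phys. 9 (1898), 331–345.
10. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
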